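\documentclass[aps,prl,twocolumn,amssymb,amsmath]{revtex4}
\begin{document}
\title{Convergence of Path Integrals Beyond All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct discretized Euclidean actions whose $N$-fold amplitudes approach the continuum faster than every power of $1/N$, and we prove the error bounds. For a class of analytic potentials in any number of dimensions, including anharmonic oscillators, a nearest-neighbor effective action built from derivatives of the potential converges as $e^{-cN}$. A second action needs only the $N+1$ values of the potential on the discretized path, and converges as $e^{-cN^{1/3}}$. Both have strictly positive integrands. No stable action that uses those values alone can improve the exponent $1/3$.
\end{abstract}
\maketitle

Path integrals express quantum amplitudes as sums over trajectories, and so provide a common language for quantum mechanics, field theory and statistical physics \cite{feynmanhibbs,kleinert}. In imaginary time the weight of a trajectory is positive. This has made them the basis of Monte Carlo methods for quantum liquids, solids and molecules, systems with far too many degrees of freedom for a direct solution of the Schr\"odinger equation \cite{ceperley}.

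Such calculations usually replace the trajectory by $N$ time slices, and their cost depends on how fast the resulting error falls with $N$. High accuracy and positivity are hard to have together. A product of exponentials of the kinetic and potential energies with positive coefficients is at most of second order \cite{shengsuzuki}, and the standard fourth order actions require the gradient of the potential \cite{fourth}.

Much work has gone into raising the order. Bogojevi\'c, Bala\v{z} and Beli\'c \cite{bbb} constructed effective actions $S^{(p)}$ with error $1/N^p$ for $p\le9$ in one dimension. Later work \cite{manybody,recursive} reached $p=35$ for a general one-dimensional potential, $p=140$ for the quartic oscillator and $p=10$ for many-body systems, the limit being set by the size of the expressions. These actions contain $2p-2$ derivatives of the potential, and their error law is derived by power counting. Predescu \cite{predescu} studied the problem of reaching arbitrary order without derivatives, gave explicit approximations of orders three and four, and suggested that increasing the order might yield exponential convergence. Zillich, Mayrhofer and Chin \cite{zmc} obtained derivative-free weights of any even order by extrapolating over sub-lattices of a single path. Their weights can be negative, and order $2k$ needs a block of slices whose length has $k$ divisors, so that only orders $N^{o(1)}$ are available. Rigorous estimates for higher order real-time slicing \cite{nicola} and recent randomized schemes \cite{martyn} also give power laws. Faster convergence is known if the form of a single positive $N$-fold integral is given up, either by combining different discretizations with coefficients of both signs \cite{lkw}, or by making the number and positions of the slices random, which removes the bias entirely \cite{poisson}.

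In this letter we go beyond power law convergence while keeping the uniform time lattice, the usual $N-1$ integrations and a positive integrand. We first construct an action that uses no derivatives and prove that its error is $O(e^{-cN^{1/3}})$, eq.~(\ref{main}). The same estimates turn the short-time expansion of Refs.~\cite{bbb,manybody,recursive} into an action with error $O(e^{-cN})$, eq.~(\ref{exponential}). Finally, we prove a lower bound for derivative-free actions, eq.~(\ref{lower}), which matches the first result up to a logarithmic factor in the exponent.

We consider $A=\langle b|e^{-T\hat H}|a\rangle$ for $\hat H=-\frac12\nabla^2+V(q)$, where $q\in\mathbb R^d$ collects the coordinates of all the particles. With $\epsilon=T/N$, $q_0=a$ and $q_N=b$, the discretized amplitudes are
\begin{align}
A_N&=(2\pi\epsilon)^{-Nd/2}\int dq_1\cdots dq_{N-1}\,e^{-S_N}\ ,\nonumber\\
S_N&=\sum_{j=0}^{N-1}\frac{(q_{j+1}-q_j)^2}{2\epsilon}-\ln W\ .\label{action}
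\end{align}
The choice $W=\exp(-\epsilon\sum_{j<N}V(q_j))$ gives the naive action. Let $A_0$ be the free amplitude and $\langle\cdots\rangle$ the average over free paths from $a$ to $b$, i.e. over the Brownian bridge. By the Feynman-Kac formula \cite{simon},
\begin{equation}
\label{fk}
A=A_0\big\langle e^{-\int_0^TV(q(t))\,dt}\big\rangle\ ,\qquad A_N=A_0\langle W\rangle\ .
\end{equation}

We take the potential to be real analytic and bounded from below, and shift it so that $V\ge0$. We write $|x|$ for the largest modulus of a component of $x$, and $V_\alpha=\partial^\alpha V/\alpha!$ for the Taylor coefficients, where $\alpha$ is a multi-index of order $|\alpha|$. Our only further assumption is that, for some $\rho,\mu>0$ and all $x$,
\begin{equation}
\label{class}
\sum_{\alpha\ne0}|V_\alpha(x)|\,\rho^{|\alpha|}\le V(x)+\mu\,(1+|x|^4)\ .
\end{equation}
This holds for polynomials of degree at most four, and for polynomials of any degree with positive definite leading part. It holds for the Morse potential and, by Cauchy's inequalities, for potentials that are analytic and bounded in a complex strip. In particular it covers the quartic and modified P\"oschl-Teller models of Ref.~\cite{bbb}. Under addition of potentials the constants $\mu$ simply add, so many-body systems with such pair interactions are included.

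We begin with a set of numbers that do not depend on the theory. Fix a level $n\ge2$ and let $c_0,\ldots,c_n$ solve
\begin{equation}
\label{moments}
\sum_{l=0}^nc_l\,l^{2r}=\frac{B_{r+1}}{r+1}\ ,\qquad r=0,\ldots,n\ ,
\end{equation}
where $B_1=-\frac12$, $B_2=\frac16,\ldots$ are the Bernoulli numbers and $0^0=1$. For $j\ge0$ put $\nu_j=1+\gamma_j$, where $\gamma_{l^2}=c_l$ for $l\le n$ and all other $\gamma_j$ vanish. For example, at level $n=2$ the only $\nu_j$ different from one are $\nu_0=19/48$, $\nu_1=10/9$ and $\nu_4=143/144$. Eq.~(\ref{moments}) is equivalent to
\begin{align}
\varphi(\theta)\equiv\sum_{j\ge0}\nu_je^{-j\theta}
&=\frac1{1-e^{-\theta}}+\sum_{l=0}^nc_le^{-l^2\theta}\nonumber\\
&=\frac1\theta+O(\theta^{n+1})\ .\label{phi}
\end{align}
The $\nu_j$ are thus quadrature weights of Gregory type. It is known that equispaced rules of high degree can be kept positive by using additional nodes \cite{wilson,fornberg}, and that sub-lattices clustered quadratically at an end point stabilize interpolation \cite{boydxu}. Placing the corrections on the perfect squares gives simple bounds at every level.

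To obtain them, let $\ell_l$ be the Lagrange polynomials of the nodes $0,1,4,\ldots,n^2$. We have $\ell_0(t)=\prod_{i=1}^n(1-t/i^2)$ and, for $l\ge1$,
\begin{align*}
\ell_l(t)&=2(-1)^{l-1}\beta_l\,\frac t{l^2}\prod_{1\le i\le n,\ i\ne l}\Big(1-\frac t{i^2}\Big)\ ,\\
\beta_l&=\frac{n!^2}{(n-l)!\,(n+l)!}=\prod_{i=1}^l\Big(1-\frac{2i-1}{n+i}\Big)\le e^{-l^2/2n}\ .
\end{align*}
The integral representation of the Bernoulli numbers turns eq.~(\ref{moments}) into
\begin{equation*}
c_l=-\frac12\,\ell_l(0)+2\int_0^\infty\frac{\mathrm{Im}\,\ell_l(\mathrm iu)}{e^{2\pi u}-1}\,du\ .
\end{equation*}
With $\zeta=\pi^2/6$ we have $\prod_i(1+u/i^2)\le e^{\zeta u}$. Hence $|\mathrm{Im}\,\ell_0(\mathrm iu)|\le\zeta ue^{\zeta u}$, while $|\ell_l(\mathrm iu)|\le2\beta_lue^{\zeta u}/l^2$ for $l\ge1$. Since
\begin{equation*}
\int_0^\infty\frac{ue^{\zeta u}\,du}{e^{2\pi u}-1}=\sum_{j\ge1}\frac1{(2\pi j-\zeta)^2}\le\frac\zeta{(2\pi-\zeta)^2}<\frac1{12}\ ,
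\end{equation*}
it follows that
\begin{equation}
\label{cbounds}
-\frac79<c_0<0\ ,\qquad|c_l|\le\frac{e^{-l^2/2n}}{3l^2}\quad(l\ge1)\ .
\end{equation}
In particular, $0<\nu_j\le\frac43$ and $\sum_{l\ge1}|c_l|e^{l^2/2n}<\frac59$.

We can now define the action. For $N\ge9n^2$, divide the $N$ steps into consecutive blocks, each with a number of steps $m$ satisfying $9n^2\le m<18n^2$. Neighboring blocks share an end point. Within a block label the points $q_0,\ldots,q_m$, set
\begin{equation}
\label{cap}
v_j=\min\Big(\epsilon V(q_j),\frac1{8n}\Big)\ ,
\end{equation}
and solve the triangular linear system
\begin{equation}
\label{recursion}
y_j=\nu_j-\sum_{i=0}^j\nu_{j-i}\,v_i\,y_i\ ,\qquad j=0,\ldots,m\ .
\end{equation}
The weight of the block is $w=y_m$, and in eq.~(\ref{action}) we use
\begin{equation}
\label{W}
W=\prod_{\rm blocks}w\ .
\end{equation}
Eq.~(\ref{recursion}) is a convolution quadrature \cite{lubich} for $\dot y=-V(q(t))\,y$. On an individual path it is not accurate to high order, because the path is rough. We will see that its average is.

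Let us first show that $w$ is positive. In terms of $Y_j=1-\sum_{i<j}v_iy_i$, the recursion reads
\begin{equation}
\label{short}
(1+\nu_0v_j)\,y_j=Y_j+\gamma_j-\sum_{i<j}\gamma_{j-i}\,v_i\,y_i\ ,
\end{equation}
where the sum has at most $n$ nonzero terms. We claim that $0<y_j\le2Y_j$. This is true for $j=0$. If it holds for all $i<j$, then for these $i$ we have $Y_{i+1}\ge(1-\frac1{4n})Y_i\ge e^{-1/2n}Y_i$, so that $Y_i\le e^{(j-i)/2n}Y_j$. Eq.~(\ref{cbounds}) and $Y_0=1$ now give $|\gamma_j|\le Y_j/3$, and bound the sum by $\frac1{4n}\cdot\frac59Y_j\le Y_j/6$. The right hand side of eq.~(\ref{short}) therefore lies between $Y_j/2$ and $3Y_j/2$, which proves the claim. It also shows that $y_j\ge\frac49Y_j$, and hence $Y_{j+1}\le(1-\frac49v_j)Y_j$, for $j\ge1$. All the terms subtracted in eq.~(\ref{recursion}) are non-negative and $\nu_m=1$, so for every configuration
\begin{equation}
\label{positive}
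0<w\le1\ ,\qquad w\le2\exp\Big(-\frac49\sum_{j=1}^{m-1}v_j\Big)\ .
\end{equation}
The action is thus real and bounded from below.

We next compare $w$ with the exact weight $w_*=e^{-\int V dt}$ of the same block. Let $h=m\epsilon$ be its duration, and rescale the time within it to $t\in[0,1]$. We describe ordered times $t_1\le\cdots\le t_k$ by the gaps $s_0,\ldots,s_k\ge0$, with $t_i=s_0+\cdots+s_{i-1}$ and $\sum_is_i=1$. For a function $f$ of the gaps, let $I_k[f]$ be its integral over the ordered times, and let
\begin{equation*}
Q_k[f]=\frac1{m^k}\sum_{j_0+\cdots+j_k=m}\nu_{j_0}\cdots\nu_{j_k}\,f\Big(\frac{j_0}m,\ldots,\frac{j_k}m\Big)\ .
\end{equation*}
For $k=0$ both equal $f(1)$. Expanding the exponential and iterating eq.~(\ref{recursion}), we find
\begin{align}
w_*&=\sum_{k\ge0}(-h)^kI_k\Big[\prod_{i=1}^kV(q(t_i))\Big]\ ,\nonumber\\
w&=\sum_{k\ge0}(-h)^kQ_k\Big[\prod_{i=1}^kV(q(t_i))\Big]\ .\label{dyson}
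\end{align}
The second series converges to $w$ whenever $\epsilon V(q_j)\le1/8n$ throughout the block.

The essential property of the $\nu_j$ is that $Q_k$ reproduces $I_k$ for all $k\le n$ at once. Take a monomial $f=s_0^{r_0}\cdots s_k^{r_k}$ with $\sigma\equiv k+\sum_ir_i\le n$. Then $I_k[f]=\prod_ir_i!/\sigma!$, while
\begin{equation*}
Q_k[f]=\frac{m^{-\sigma}}{2\pi\mathrm i}\int_{1-\mathrm i\pi}^{1+\mathrm i\pi}d\theta\,e^{m\theta}\prod_{i=0}^k\varphi_{r_i}(\theta)\ ,
\end{equation*}
where $\varphi_r=(-d/d\theta)^r\varphi$. We move the contour to $\mathrm{Re}\,\theta=-1/3n$. The horizontal pieces cancel by periodicity, and the only pole crossed is $\theta=0$. By eq.~(\ref{phi}) the product there equals $\theta^{-\sigma-1}[1+O(\theta^{n+2})]\prod_ir_i!$, so the residue contributes exactly $I_k[f]$. In the strip $-1/2n\le\mathrm{Re}\,\theta\le-1/6n$, eq.~(\ref{cbounds}) gives $|\varphi|\le6n+\frac43\le8n$. Cauchy's inequalities on discs of radius $1/6n$ then give $|\varphi_r|\le r!\,(8n)^{r+1}$ on the new contour. Using $\sigma!\le n^\sigma$ and $m\ge9n^2$, we obtain
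\begin{equation}
\label{monomial}
\frac{|Q_k[f]-I_k[f]|}{I_k[f]}\le8n\,e^{-m/3n}\,\sigma!\Big(\frac{8n}m\Big)^\sigma\le2^{-n}\ .
\end{equation}

To apply this, fix the end points $x$ and $x+\delta$ of the block, and denote the average over the remaining fluctuations by $\langle\cdots\rangle_\delta$. As in Ref.~\cite{manybody}, we expand about the straight line: $q(t)=x+u(t)$ with $u(t)=t\delta+\xi(t)$. The components of $\xi$ are independent centered Gaussian processes with covariance $ht(1-t')$ for $t\le t'$. We set
\begin{equation*}
U=|\delta|+\max_t|\xi(t)|\ ,\qquad R=2^{-n}+(2U/\rho)^n\ .
\end{equation*}
For the moment we take $|x|\le X\equiv\max(|a|,|b|)+\sqrt{nT}$. We also require the block to be short enough that
\begin{equation}
\label{conditions}
h\mu(1+X^4)\le\frac n{40}\ ,\qquad\frac{|b-a|\,h}T+\frac32\sqrt{nh}\le\frac\rho4\ .
\end{equation}
There are two cases, depending on the size of $V(x)$.

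Suppose first that $hV(x)\le n/20$. Then eq.~(\ref{class}) gives $\sum_\alpha|V_\alpha(x)|\rho^{|\alpha|}\le M\equiv n/8h$. In the two series (\ref{dyson}) replace $hV(x+u)$ by $\lambda hV(x+\lambda u)$, and call the results $F_*(\lambda)$ and $F(\lambda)$. Both are analytic for $|\lambda|<\min(2,\rho/U)$, where $|V(x+\lambda u)|\le M$. In this disc $|F_*|\le e^{2hM}=e^{n/4}$, and
\begin{align}
|F|&\le\sum_{k\ge0}(2\epsilon M)^k\Big(\frac43\Big)^{k+1}\binom{m+k}k\nonumber\\
&=\frac43\Big(1-\frac n{3m}\Big)^{-m-1}\le G\equiv2e^{n/2}\ .\label{G}
\end{align}
Let $P_*$ and $P$ be the Taylor polynomials of $F_*$ and $F$ of degree $n$, evaluated at $\lambda=1$. Explicitly,
\begin{equation}
\label{P}
P_*=\sum_{k,\,\alpha_1,\ldots,\alpha_k}(-h)^kI_k\Big[\prod_{i=1}^kV_{\alpha_i}(x)\,u(t_i)^{\alpha_i}\Big]\ ,
\end{equation}
where the sum is restricted to $k+\sum_i|\alpha_i|\le n$. The expression for $P$ has $Q_k$ in place of $I_k$.

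If $U\le\rho/2$, then $\epsilon V(q_j)\le\epsilon M<1/8n$, so that $w=F(1)$ and $w_*=F_*(1)$. Cauchy's inequalities bound both Taylor remainders by $2^{-n}G$. If $U>\rho/2$, they bound the coefficients of $\lambda^j$ by $G(U/\rho)^j$, so $|P|$ and $|P_*|$ are at most $2G(2U/\rho)^n$, while $w$ and $w_*$ lie in $[0,1]$. For every path, therefore,
\begin{equation}
\label{remainder}
|w-P|\le3GR\ ,\qquad|w_*-P_*|\le3GR\ .
\end{equation}

It remains to compare the averages of $P$ and $P_*$. By Wick's theorem, $\langle\prod_iu(t_i)^{\alpha_i}\rangle_\delta$ is a sum of products of components of $t_i\delta$ and of contractions $ht_i(1-t_j)$ with $i\le j$. Both $t_i$ and $1-t_j$ are sums of gaps. The average is thus a polynomial in the gaps of degree $\sum_i|\alpha_i|$, and eq.~(\ref{monomial}) applies to each of its monomials. The moduli of its coefficients are bounded by the coefficients obtained when the components of $\delta$ are replaced by their moduli. The polynomial so obtained is an average of the same kind, so its values are at most $\langle U^{\sum_i|\alpha_i|}\rangle_\delta$. Using $I_k[1]=1/k!$ and summing over the $\alpha_i$ and $k$, we find
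\begin{equation}
\label{wick}
|\langle P-P_*\rangle_\delta|\le2^{-n}e^{hM}\big\langle1+(U/\rho)^n\big\rangle_\delta\le G\langle R\rangle_\delta\ .
\end{equation}

In the second case, $hV(x)>n/20$, both weights are small. If $U\le\rho/2$, eqs.~(\ref{class}) and (\ref{conditions}) give
\begin{equation*}
V(x+u)\ge\frac12\big[V(x)-\mu(1+X^4)\big]\ge\frac n{80h}
\end{equation*}
along the whole block. Then $w_*\le e^{-n/80}$ and $v_j\ge n/80m$, so that eq.~(\ref{positive}) with $m\ge36$ gives $w\le2e^{-n/200}$. If $U>\rho/2$, we simply use $|w-w_*|\le1\le R$. Together with eqs.~(\ref{remainder}) and (\ref{wick}), this shows that in both cases
\begin{equation}
\label{block}
|\langle w\rangle_\delta-\langle w_*\rangle_\delta|\le7G\langle R\rangle_\delta+2e^{-n/200}\ .
\end{equation}

We now put the blocks together. Once all their end points are fixed they fluctuate independently, and the averages in eq.~(\ref{fk}) become products of factors $\langle w_*\rangle_\delta$ and $\langle w\rangle_\delta$. All the factors lie in $[0,1]$, so the products differ by no more than the sum of the differences of the factors. Recall that the modulus of a one-dimensional Brownian bridge of duration $h$, pinned at zero, exceeds $z$ somewhere with probability at most $2e^{-2z^2/h}$ \cite{karatzas}. Applied to the whole path, this shows that the restriction $|x|\le X$ holds for all the blocks, except with probability at most $2de^{-2n}$.

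To average $R$, note that the components of $\delta$ are Gaussian, with mean given by $(b-a)h/T$ and variance at most $h$. The probability that $U$ exceeds $|b-a|h/T+3z/2$ is therefore at most $4de^{-z^2/2h}$. Moreover,
\begin{equation*}
\int_0^\infty nz^{n-1}e^{-z^2/2h}dz=(2h)^{n/2}\,\Gamma\Big(\frac n2+1\Big)\le(nh)^{n/2}\ .
\end{equation*}
Minkowski's inequality and eq.~(\ref{conditions}) give $\langle U^n\rangle\le4d(\rho/4)^n$, and hence $7G\langle R\rangle\le70d\,e^{n/2}2^{-n}\le70d\,e^{-n/6}$. There are at most $N$ blocks, so whenever eq.~(\ref{conditions}) holds for all of them,
\begin{equation}
\label{global}
|A_N-A|\le74\,d\,N\,e^{-n/200}\,A_0\ .
\end{equation}

The level is still at our disposal. Since $h<18n^2T/N$ and $X^4=O(n^2)$, eq.~(\ref{conditions}) is satisfied as soon as $N\ge C_0(1+\mu)n^3$, where $C_0\ge9$ depends only on $\rho$, $T$, $|a|$ and $|b|$. We choose the largest such $n$, for $N$ large enough that $n\ge2$. For every potential obeying eq.~(\ref{class}), the action given by eqs.~(\ref{action}) and (\ref{cap})--(\ref{W}) then satisfies
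\begin{equation}
\label{main}
|A_N-A|\le C\,d\,A_0\,e^{-cN^{1/3}}\ ,
\end{equation}
with positive constants $c$ and $C$ that depend only on $\rho$, $\mu$, $T$, $|a|$ and $|b|$.

An error $\Delta\cdot A_0$ is thus reached with $N=O(\ln^3(1/\Delta))$ slices, compared with $N\propto\Delta^{-1/p}$ for an action of order $p$. Each path requires $N+1$ evaluations of the potential and, by eq.~(\ref{short}), $O(N^{4/3})$ further scalar operations. The latter number does not grow with $d$, and no symbolic calculation is needed at any level. Because $0<W\le1$, the variance of $W$ over free paths stays below $1/4$ for all $N$.

If derivatives of the potential are available, we can do better as a function of $N$. Some regularization is needed for this, even at fixed order. The action $S^{(3)}$ of Ref.~\cite{bbb} contains the term $-\epsilon^3V'^2/24$, which for the quartic oscillator dominates at large $q$ and makes the integral (\ref{action}) diverge. The estimates above show both how to regularize the short-time expansion and where to truncate it.

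Let every block be a single step, $h=\epsilon$. The average $\langle P_*\rangle_\delta$ of eq.~(\ref{P}) is a polynomial in $\epsilon$, $\delta$ and the derivatives of $V$ at $x$, with rational coefficients given by Wick's theorem. For $d=1$ and $n=3$, for instance,
\begin{align*}
\langle P_*\rangle_\delta=1&-\epsilon\Big(V+\frac\delta2V'+\frac{2\delta^2+\epsilon}{12}V''\Big)\\
&+\frac{\epsilon^2}2\big(V^2+\delta\,VV'\big)-\frac{\epsilon^3}6V^3\ .
\end{align*}
Expanding $-\ln\langle P_*\rangle_\delta$ about the mid-point reproduces the $p=2$ terms $\epsilon(V+\epsilon V''/12+\delta^2V''/24)$ of Ref.~\cite{bbb}. We assign to each step the weight
\begin{equation}
\label{nearest}
w=\begin{cases}
\min\big(1,\max(2^{-n},\langle P_*\rangle_\delta)\big)\ ,&\epsilon V(x)\le n/20\ ,\\
e^{-\epsilon V(x)}\ ,&\epsilon V(x)>n/20\ .
\end{cases}
\end{equation}

Our estimates for $w_*$ made no use of $m$. In the first line of eq.~(\ref{nearest}), the truncation increases the distance to $\langle w_*\rangle_\delta\in[0,1]$ by at most $2^{-n}$, so eq.~(\ref{block}) follows from the second inequality in eq.~(\ref{remainder}). In the second line $w\le e^{-n/20}$, and eq.~(\ref{block}) follows as before. Hence eq.~(\ref{global}) holds again. Now $h=T/N$, and eq.~(\ref{conditions}) only requires $N\ge C_0(1+\mu)n$. With the largest such $n$, the nearest-neighbor action defined by eq.~(\ref{nearest}) satisfies
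\begin{equation}
\label{exponential}
|A_N-A|\le C\,d\,A_0\,e^{-cN}\ ,
\end{equation}
with new constants that depend on the same quantities as before. The price is that all derivatives of $V$ up to order $n-1$ are needed.

We finally show that, without such additional information, the exponent in eq.~(\ref{main}) is the best possible. It is enough to take $d=T=1$ and $a=b=0$. Consider any weight $W$ that is a function of the numbers $V_j=V(q_j)$, $j=0,\ldots,N$, alone. The function may depend on $N$, $\rho$ and $\mu$. We call it stable if there are a fixed $\chi>0$ and coefficients $\omega_j$ such that, for large $N$ and $0\le V_j\le1$,
\begin{gather}
\Big|W-W(0)+\sum_j\omega_jV_j\Big|\le N^\chi\max_jV_j^2\ ,\nonumber\\
\sum_j|\omega_j|\le N^\chi\ .\label{stable}
\end{gather}
This says only that the response to a weak potential grows no faster than a power of $N$. The weight (\ref{W}) is stable. Indeed, for complex $|V_j|\le2$ the summation in eq.~(\ref{G}), with the $k=0$ term kept exactly, bounds the series (\ref{dyson}) by $1+\frac43(e^{4h}-1)\le e^{6h}$. The product over blocks is then analytic and bounded by $e^6$, and eq.~(\ref{stable}) follows from Cauchy's inequalities.

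We test a stable weight on $V_\pm=\eta(1\pm\cos kq)$. For $\eta\le\min(\frac12,\mu e^{-\rho k})$ these potentials lie in $[0,1]$ and obey eq.~(\ref{class}). Let $E_\pm$ be the corresponding values of $(A_N-A)/A_0$, and define
\begin{gather*}
g_k(t)=\langle\cos kq(t)\rangle=e^{-k^2t(1-t)/2}\ ,\\
L[g]=\int_0^1g(t)\,dt-\sum_j\omega_j\,g(j/N)\ .
\end{gather*}
By eqs.~(\ref{fk}) and (\ref{stable}), $E_+-E_-$ differs from $2\eta L[g_k]$ by at most $12N^\chi\eta^2$. If also $\eta\le|L[g_k]|/(12N^\chi)$, we get
\begin{equation}
\label{test}
\max|E_\pm|\ge\frac\eta2\,|L[g_k]|\ .
\end{equation}
We therefore need a wave number that is not too large and for which $L[g_k]$ is not too small. As in the impossibility theorems for equispaced data \cite{equispaced}, we find it from a polynomial that is much smaller on the lattice than between the first lattice points.

Let $\Lambda=(N\ln^2N)^{1/3}$, $z(t)=1-e^{-\Lambda t(1-t)}$ and $z_j=z(j/N)$. Choose $J=\lceil(\chi+2)\ln N\rceil$ and $\kappa=\lceil2\sqrt{N/\Lambda}\,\rceil$, so that $\kappa^2z_1\ge2$ and $J<N/2$ for large $N$. With $z=\sin^2\theta$, the function $\psi(z)=\sin^2\kappa\theta/(\kappa\sin\theta)^2$ is a polynomial in $z$ of degree $\kappa-1$. It satisfies $\psi(0)=1$ and $0\le\psi\le\min(1,1/\kappa^2z)$ on $[0,1]$. Put
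\begin{equation*}
f(z)=z\prod_{j=1}^J\Big[\Big(1-\frac z{z_j}\Big)\psi(z)\Big]^2\ ,
\end{equation*}
which has degree $D=2J\kappa+1=O(\Lambda)$. The $j$-th bracket has modulus at most $1$ on $[0,z_j]$ and at most $1/\kappa^2z_j\le\frac12$ on $[z_j,1]$. Since $f$ vanishes at $z_0,\ldots,z_J$ and $z_{N-j}=z_j$, we have $0\le f(z_j)\le4^{-J}\le N^{-\chi-2}$ at every lattice point.

We now use two classical inequalities \cite{borwein}. A polynomial of degree at most $D$ that is bounded by one on $[0,1]$ has derivative at most $2D^2$ there (Markov). It is also bounded by $7^D$ on the unit circle (Bernstein), so its coefficients are at most $7^D$. The first, applied to $f(z)/z$, gives $f\ge z/2$ for $z\le1/4D^2$. For $t\le1/4\Lambda D^2$ we have $\Lambda t/4\le z(t)\le1/4D^2$, so for large $N$
\begin{equation*}
\int_0^1f(z(t))\,dt\ge\frac1{256\,\Lambda D^4}\ge\frac2{N^2}\ .
\end{equation*}
Thus $L[f(z(t))]\ge N^{-2}$. Expanding $f$ in powers of $1-z$ expresses $f(z(t))$ as a combination of the $g_k$ with $k^2=2i\Lambda$, $i=0,\ldots,D$. By the second inequality its coefficients are at most $7^D$ in modulus. One of these wave numbers, all of which are $O(\Lambda)$, must then have $|L[g_k]|\ge7^{-D}/[(D+1)N^2]=e^{-O(\Lambda)}$. The largest $\eta$ allowed in eq.~(\ref{test}) is also at least $e^{-O(\Lambda)}$. For every stable weight and all large $N$ we conclude that
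\begin{equation}
\label{lower}
\sup_V|A_N-A|\ge A_0\,e^{-C'(N\ln^2N)^{1/3}}\ ,
\end{equation}
where the supremum is over the potentials obeying eq.~(\ref{class}) with given $\rho$ and $\mu$, and $C'$ does not depend on $N$. The upper bound (\ref{main}) is uniform over the same set.

To conclude, positive $N$-fold discretizations are not limited to errors of the form $1/N^p$. For the potentials (\ref{class}), with any number of degrees of freedom, the error can be made to fall as $e^{-cN}$ using derivatives and as $e^{-cN^{1/3}}$ without them, and the exponent $1/3$ is optimal for stable actions. These results concern the discretization error of Euclidean amplitudes, and leave the usual Monte Carlo sampling error in place. They do not cover singular interactions such as the Coulomb and Lennard-Jones potentials. Our constants were chosen to keep the proofs short and are far from sharp. We have performed no simulations, so the value of $N$ at which the new actions overtake those of fixed order remains to be determined.

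\end{document}
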